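\documentclass[twoside,10pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}{Conjecture}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{claim}{Claim}
\newtheorem{case}{Case}

\newcommand{\Nr}{N_{\rm red}}
\newcommand{\Nb}{N_{\rm blue}}
\newcommand{\av}{\mathbf{a}}

\begin{document}
\title{\bf Gallai-Ramsey numbers for $K_5$ and larger complete graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Gallai-Ramsey number $gr_k(K_3:H)$ is the least $n$ for which every
$k$-coloring of the edges of $K_n$ has a rainbow triangle or a monochromatic
$H$. Fox, Grinshpun and Pach conjectured a formula for $gr_k(K_3:K_p)$ in terms
of the Ramsey number $R(p,p)$. Magnant and Schiermeyer proved it for $p=5$
provided that $R(5,5)\ge 44$. For the expected value $R(5,5)=43$ they showed that
it fails, and gave bounds whose ratio grows exponentially with $k$.

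We determine $gr_k(K_3:K_5)$ with no assumption on $R=R(5,5)-1$. It equals
$R^{k/2}+1$ for even $k$ and $\max\{4R,169\}R^{(k-3)/2}+1$ for odd $k\ge3$. We
also prove an approximate form of the conjecture for every complete graph. There
is an absolute constant $C$ such that the conjectured value is correct up to a
factor $C^{k}$ when $k$ is even, and up to a factor $C^{k}p^{C}$ when $k$ is odd.
\end{abstract}

\section{Introduction}

An edge-coloring of a complete graph is a \emph{Gallai coloring} if no triangle
receives three different colors. For a graph $H$, the \emph{Gallai-Ramsey number}
$gr_k(K_3:H)$ is the least $n$ such that every Gallai coloring of $K_n$ with at
most $k$ colors contains a monochromatic copy of $H$. We write $R(p,q)$ for the
classical two-color Ramsey number. Fox, Grinshpun and Pach proposed that, for
complete graphs, the best colorings are products of extremal two-colorings on
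disjoint pairs of colors.

\begin{conjecture}[\cite{FGP}]\label{Conj:FGP}
For $k\ge1$ and $p\ge3$,
$$
gr_k(K_3:K_p)=\begin{cases}
(R(p,p)-1)^{k/2}+1 & \text{if $k$ is even,}\\
(p-1)(R(p,p)-1)^{(k-1)/2}+1 & \text{if $k$ is odd.}
\end{cases}
$$
\end{conjecture}

The case $p=3$ is a theorem of Chung and Graham \cite{CG} (see also
\cite{GSSS}), and the case $p=4$ is due to Liu, Magnant, Saito, Schiermeyer and
Shi \cite{LMSSS}. Throughout, let
$$
R=R(5,5)-1 .
$$
It is known that $42\le R\le45$ \cite{Exoo,AM}, and McKay and Radziszowski
\cite{MR97} conjectured that $R=42$. This is the one value for which Magnant and
Schiermeyer did not find the Gallai-Ramsey number of $K_5$.

\begin{theorem}[\cite{MS}]\label{Thm:MS}
If $R\ge43$, then Conjecture~\ref{Conj:FGP} holds for $p=5$. If $R=42$, then
$$
\begin{array}{rcll}
42^{k/2}\le & gr_k(K_3:K_5)-1 & \le 43^{k/2} & \text{for even $k\ge4$,}\\[2pt]
169\cdot42^{(k-3)/2}\le & gr_k(K_3:K_5)-1 & \le 4\cdot43^{(k-1)/2}
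 & \text{for odd $k\ge3$.}
\end{array}
$$
\end{theorem}

Zhang and Chen \cite{ZC} record the exact value as unresolved. Our first result
determines it, by showing that both lower bounds are sharp.

\begin{theorem}\label{Thm:Main}
For every $k\ge2$,
$$
gr_k(K_3:K_5)=\begin{cases}
R^{k/2}+1 & \text{if $k$ is even,}\\
\max\{4R,169\}\cdot R^{(k-3)/2}+1 & \text{if $k$ is odd.}
\end{cases}
$$
\end{theorem}

In particular, Conjecture~\ref{Conj:FGP} holds unconditionally for $p=5$ and all
even $k$. If $R=42$, it fails for odd $k\ge3$, but only by the factor $169/168$
in the leading term.

For general $p$, the earlier upper bounds that we know of determine
$\log gr_k(K_3:K_p)$ only up to a constant factor; see \cite{FGP}. Our second
result shows that the conjecture is approximately true for all $p$ and $k$.

\begin{theorem}\label{Thm:General}
There is an absolute constant $C$ such that the following holds. Let $p\ge3$,
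$k\ge2$ and $F=R(p,p)-1$. Then
$$
\begin{array}{rcll}
F^{k/2}\le & gr_k(K_3:K_p)-1 & \le (CF)^{k/2} & \text{for even $k$,}\\[2pt]
(p-1)F^{(k-1)/2}\le & gr_k(K_3:K_p)-1 & \le (p-1)^{1250}(CF)^{(k-1)/2}
 & \text{for odd $k$.}
\end{array}
$$
\end{theorem}

The lower bounds are those of \cite{FGP}, and we have not optimized the
constants. For each fixed even $k$, Theorem~\ref{Thm:General} gives
$gr_k(K_3:K_p)=\Theta(R(p,p)^{k/2})$. As $F$ is exponential in $p$, it also gives
$$
\log gr_k(K_3:K_p)=(1+o(1))\lfloor k/2\rfloor\log R(p,p)
$$
as $p\to\infty$, uniformly in $k\ge2$. We do not settle the exact form of
Conjecture~\ref{Conj:FGP} for $p\ge6$. Section~\ref{Sec:Few} shows that it would
imply statements about two-color Ramsey numbers that appear to be out of reach.

As in \cite{LMSSS,MS}, the induction requires different colors to forbid cliques
of different orders. Let $gr_k(K_3:rK_5,sK_4,tK_3)$ be the Gallai-Ramsey number
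in which $r$ colors forbid $K_5$, $s$ colors forbid $K_4$ and $t$ colors forbid
$K_3$, where $k=r+s+t$. Put $\mu=\max\{4,169/R\}$.

\begin{theorem}\label{Thm:Mixed}
For nonnegative integers $r,s,t$ we have
$gr_k(K_3:rK_5,sK_4,tK_3)=g(r,s,t)+1$, where
$$
g(r,s,t)=\kappa\cdot R^{\lfloor r/2\rfloor}\,17^{\lfloor s/2\rfloor}\,
5^{\lfloor t/2\rfloor}
$$
and $\kappa$ is given by the following list.
$$
\begin{array}{c|ccc|l}
\text{\rm Case} & r & s & t & \kappa\\ \hline
(c_1) & \text{even} & \text{even} & \text{even} & 1\\
(c_2) & \text{even} & \text{even} & \text{odd} & 2\\
(c_3) & \text{even} & \text{odd} & 0 & 3\\
(c_4) & \text{odd} & 0 & 0 & 4 \text{ if $r=1$, and $\mu$ if $r\ge3$}\\
(c_5) & \text{even} & \text{odd} & \text{odd} & 8\\
(c_6) & \text{odd} & \text{even} & \text{odd} & 13\\
(c_7) & \text{even} & \text{odd} & \text{even, }\ge2 & 16/5\\
(c_8) & \text{odd} & \text{odd} & \text{even} & 24\\
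(c_9) & \text{odd} & \text{even} & \text{even, }\ge2 & 26/5\\
(c_{10}) & \text{odd} & \text{odd} & \text{odd} & 48\\
(c_{11}) & \text{odd} & \text{even, }\ge2 & 0 & 72/17
\end{array}
$$
\end{theorem}

Theorem~\ref{Thm:Main} is the case $s=t=0$. The eleven cases and their values come
from \cite{MS}, except for the value $\mu$ in $(c_4)$. What is new is the upper
bound for $R=42$. Our proof does not rely on Theorem~\ref{Thm:MS} and uses nothing
about $R$ except $R\ge42$. We prove Theorem~\ref{Thm:Mixed} in
Section~\ref{Sec:Mixed}. Theorem~\ref{Thm:General} is proved in
Section~\ref{Sec:General}, which needs only the definitions and
Facts~\ref{Fact:Reduced} and~\ref{Fact:Split} from the next section.

\section{Preliminaries}

Both upper bounds start from Gallai's structure theorem.

\begin{theorem}[\cite{Gallai,GS}]\label{Thm:Gallai}
The vertex set of a Gallai colored complete graph on at least two vertices can be
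partitioned into at least two nonempty parts, so that the edges between any two
parts have a single color and at most two colors occur between parts.
\end{theorem}

Such a partition is a \emph{Gallai partition}. Taking one vertex from each part
gives its \emph{reduced graph}.

A coloring with colors $1,\dots,k$ has \emph{type} $\av=(a_1,\dots,a_k)$ if, for
each $i$, every clique of color $i$ has at most $a_i$ vertices. Thus a color with
$a_i=1$ is not used. Let $h(\av)$ be the largest order of a Gallai coloring of
type $\av$, so that $gr_k(K_3:K_p)=h(p-1,\dots,p-1)+1$. Replacing every vertex of
one Gallai coloring by a copy of another gives a Gallai coloring, and the clique
numbers multiply. Hence
\begin{equation}\label{Eq:Product}
h(a_1b_1,\dots,a_kb_k)\ge h(a_1,\dots,a_k)\,h(b_1,\dots,b_k).
\end{equation}
For two colors we write $f(a,b)=h(a,b)=R(a+1,b+1)-1$. Then $f(1,b)=b$ and
$f(4,4)=R$, and by \cite{GG,MR95},
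$$
f(2,2)=5,\quad f(2,3)=8,\quad f(2,4)=13,\quad f(3,3)=17,\quad f(3,4)=24 .
$$

We use vertex weights as in the weighted Ramsey theorem of \cite{FGP}. A
\emph{weighted graph} is a red-blue colored complete graph in which every vertex
$v$ has a \emph{weight} $(x_v,y_v)$ of two positive integers. It is an
\emph{$(a,b)$-graph} if the $x_v$ sum to at most $a$ on every red clique and the
$y_v$ sum to at most $b$ on every blue clique. A single vertex is a clique of both
colors, so an $(a,b)$-graph with $ab=0$ is empty. Exchanging the two colors and
the two coordinates turns an $(a,b)$-graph into a $(b,a)$-graph. For a function
$\phi$ of two variables and a set $A$ of vertices, write
$\phi(A)=\sum_{v\in A}\phi(x_v,y_v)$. The next two facts follow directly from the
definitions.

\begin{fact}\label{Fact:Reduced}
Consider a Gallai partition of a coloring of type $(a,b,\sigma)$, where the first
two colors, red and blue, are those allowed between parts, and $\sigma$ lists the
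bounds for the other colors. Give each part $v$ the weight $(x_v,y_v)$ formed by
its red and blue clique numbers. Then the reduced graph is an $(a,b)$-graph, and
the part $v$ has type $(x_v,y_v,\sigma)$.
\end{fact}

\begin{fact}\label{Fact:Split}
If $v$ is a vertex of an $(a,b)$-graph $H$, then its red neighborhood $\Nr(v)$ is
an $(a-x_v,b)$-graph, its blue neighborhood $\Nb(v)$ is an $(a,b-y_v)$-graph, and
$$
\phi(H)=\phi(x_v,y_v)+\phi(\Nr(v))+\phi(\Nb(v)).
$$
\end{fact}

We call this \emph{splitting at $v$}, and we always write the three terms in this
order.

For a list $\sigma$ with entries in $\{1,2,3,4\}$, let $g(\sigma)=g(r,s,t)$, where
$r,s,t$ count the entries equal to $4,3,2$ respectively. Given $\sigma$, put
$$
\rho(x,y)=\frac{g(x,y,\sigma)}{g(\sigma)},\qquad \alpha=\rho(2,1),\qquad
\beta=\rho(3,1).
$$
Table~\ref{Table:g} follows from the definition of $g$. To read off $\rho(x,y)$,
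divide the entry in column $(x,y)$ by the entry in column $(1,1)$.

\begin{table}[ht]
\centering\footnotesize
\setlength{\arraycolsep}{3pt}
\renewcommand{\arraystretch}{1.25}
$\begin{array}{|l|c|c|c|c|c|c|c|c|c|c|}
\hline
\text{Case of }\sigma & (1,1)&(2,1)&(3,1)&(4,1)&(2,2)&(3,2)&(4,2)&(3,3)&(4,3)&(4,4)\\
\hline
(c_1),\ t=0 & 1&2&3&4,\ \mu\text{ or }\frac{72}{17}&5&8&13&17&24&R\\
(c_1),\ t\ge2 & 1&2&\frac{16}{5}&\frac{26}{5}&5&8&13&17&24&R\\
(c_2) & 2&5&8&13&10&16&26&34&48&2R\\
(c_3) & 3&8&17&24&16&34&48&51&72&3R\\
(c_4) & 4\text{ or }\mu&13&24&R&26&48&2R&72&3R&\mu R\\
(c_5) & 8&16&34&48&40&85&120&136&221&8R\\
(c_6) & 13&26&48&2R&65&120&5R&221&8R&13R\\
(c_7) & 16&40&85&120&80&170&240&272&442&16R\\
(c_8),\ t=0 & 24&48&72&3R&120&221&8R&408&17R&24R\\
(c_8),\ t\ge2 & 24&48&\frac{442}{5}&\frac{16R}{5}&120&221&8R&408&17R&24R\\
(c_9) & 26&65&120&5R&130&240&10R&442&16R&26R\\
(c_{10}) & 48&120&221&8R&240&442&16R&816&34R&48R\\
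(c_{11}) & 72&221&408&17R&442&816&34R&1224&51R&72R\\
\hline
\end{array}$
\caption{The numbers $g(x,y,\sigma)$, up to a factor common to each row.}
\label{Table:g}
\end{table}

Define symmetric functions $w$ and $w'$ on $\{1,2,3\}^2$ by
$$
\begin{array}{c|cccccc}
 & (1,1)&(2,1)&(3,1)&(2,2)&(3,2)&(3,3)\\ \hline
w & 4&13&24&26&48&72\\
w' & 3&8&17&16&34&51
\end{array}
$$
Using $R\ge42$ and $4\le\mu\le169/42$, one checks in each row of
Table~\ref{Table:g} that
\begin{align}
\rho(x+x',1)&\ge\rho(x,1)+\rho(x',1)\quad\text{for }x+x'\le4,\label{T1}\\
\rho(2,2)&\ge5,\qquad \rho(3,2)\ge\max\{8,\,2\alpha+3\},\label{T2}\\
\rho(4,2)&\ge\max\{13,\,5\alpha,\,2\beta+3,\,2\alpha+\beta+2\},\label{T3}\\
\rho(3,3)&\ge\max\{17,\,5\alpha+1\},\label{T4}\\
\rho(4,4)&\ge\max\{R,\,13\alpha\},\label{T5}\\
\rho(x,y)&\le w(x,y)/4\quad\text{for }x,y\le3.\label{T6}
\end{align}
In particular $2\le\alpha\le13/4$. In rows $(c_4)$ and $(c_{11})$ we have
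\begin{equation}\label{T7}
\rho(4,3)\ge113/4,
\end{equation}
and in all the other rows
\begin{equation}\label{T8}
\rho(4,3)\ge24\qquad\text{and}\qquad\rho(x,y)\le w'(x,y)/3\quad\text{for }x,y\le3 .
\end{equation}

The remaining lemmas of this section bound $w(H)$ and $w'(H)$. In a weighted
graph, let $X$ be the set of vertices of weight $(2,1)$ and $Y$ the set of
vertices of weight $(1,2)$. A vertex of weight $(1,1)$ is \emph{free}. These
correspond to the red, blue and free parts of \cite{MS}. All other vertices are
\emph{heavy}, and a graph without heavy vertices is \emph{light}. For a light
graph $H$ with $n=|X|+|Y|$ and with $m$ free vertices, put
$$
\lambda(H)=2n+m,\qquad \nu(H)=3n+m .
$$
Then
\begin{equation}\label{Eq:wnu}
w(H)=4\nu(H)+n=4\lambda(H)+5n,\qquad w'(H)=3\nu(H)-n .
\end{equation}
Replacing each vertex of $X$ by a red edge and each vertex of $Y$ by a blue edge
shows that $\lambda(H)\le f(a,b)$ for every light $(a,b)$-graph $H$.

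\begin{lemma}\label{Lem:Small}
Let $H$ be a light $(a,b)$-graph.
\begin{description}
\item{\rm(i)} If $a=1$ and $b=1,2,3,4$, then $\nu(H)\le1,3,4,6$ respectively. If
$a=2$ and $b=2,3,4$, then $\nu(H)\le6,9,15$ respectively.
\item{\rm(ii)} If $(a,b)=(3,3)$, then $\nu(H)\le17$, and $\nu(H)\le16$ unless all
vertices are free.
\item{\rm(iii)} If $(a,b)=(4,2)$, then $\nu(H)\le12$ when $Y\ne\emptyset$, and
$\nu(H)\le13$ when $X$ spans no red edge.
\end{description}
\end{lemma}

\begin{proof}
If $a=1$, then $H$ is a blue clique with $X=\emptyset$ and $2n+m\le b$, which
gives the first four bounds. If all vertices are free, then $\nu(H)\le f(a,b)$,
which suffices for all the other bounds. So assume $n\ge1$.

Let $a=2$ and $b=2,3,4$ in turn. Splitting at a vertex of $X$ gives $3+0+3$,
$3+0+6$ and $3+0+9$. If $X=\emptyset$, splitting at a vertex of $Y$ gives $3+3+0$,
$3+4+2$ and $3+6+6$. This proves (i). In (ii) we may assume by symmetry that
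$X\neq\emptyset$, and splitting at a vertex of $X$ gives $3+4+9$.

In (iii), splitting at a vertex of $Y$ gives $3+9+0$. Suppose that $Y=\emptyset$
and that $X$ spans no red edge, and let $v\in X$. Then $\Nr(v)$ is a $(2,2)$-graph
of free vertices, and $\Nb(v)$ is a $(4,1)$-graph with at most one vertex in $X$.
So $\nu(H)\le3+5+5$.
\end{proof}

We will use the following observation several times. Suppose that $uv$ is a red
edge inside $X$ in a $(4,b)$-graph. No vertex is joined in red to both $u$ and
$v$, so
\begin{equation}\label{Eq:RedEdge}
\Nr(u)\setminus\{v\}\text{ is a $(2,b-1)$-graph, and $\Nb(u)$ is a
$(4,b-1)$-graph.}
\end{equation}

The next lemma is the key to closing the gap in Theorem~\ref{Thm:MS}.

\begin{lemma}\label{Lem:43}
Every light $(4,3)$-graph $H$ satisfies $\nu(H)\le24$.
\end{lemma}

\begin{proof}
Since $f(4,3)=24$, we may assume $n\ge1$.

Suppose first that $X$ spans no red edge. If $X=\emptyset$, splitting at a vertex
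of $Y$ gives $3+17+4$. If some $y\in Y$ has a red neighbor in $X$, splitting at
$y$ gives $3+16+5$, by Lemma~\ref{Lem:Small}(ii). Otherwise there is a vertex
$u\in X$ all of whose red neighbors are free, and splitting at $u$ gives $3+8+13$,
by Lemma~\ref{Lem:Small}(iii). Each of these sums is $24$.

Now let $uv$ be a red edge inside $X$, and put $P=\Nr(u)\setminus\{v\}$. Every
other vertex is joined in blue to $u$ or to $v$. If $Y\ne\emptyset$, we may
therefore assume that $\Nb(u)$ meets $Y$. Then \eqref{Eq:RedEdge} and
Lemma~\ref{Lem:Small} give $\nu(H)\le6+6+12$. So assume $Y=\emptyset$. We must
show that $\lambda(H)\le24-n$, and we use three bounds for subgraphs of $H$.
\begin{description}
\item{(a)} A $(2,2)$-graph has $\lambda\le5$ and at most two vertices in $X$. If
it meets $X$, then splitting gives $\lambda\le2+0+2=4$.
\item{(b)} A $(4,2)$-graph has $\lambda\le13$. If it meets $X$, then splitting
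gives $\lambda\le2+5+4=11$.
\item{(c)} If a $(4,2)$-graph contains a red edge inside $X$, then
\eqref{Eq:RedEdge} gives $\lambda\le4+2+4=10$. Such an edge exists whenever the
graph has three vertices in $X$.
\end{description}
We have $\lambda(H)=4+\lambda(P)+\lambda(\Nb(u))$. If $n=2$, this is at most
$4+5+13=22$. If $n\in\{3,4\}$, we may assume that $\Nb(u)$ meets $X$, so
$\lambda(H)\le4+5+11=20$. If $n=5$, then either both $P$ and $\Nb(u)$ meet $X$, or
$\Nb(u)$ has three vertices in $X$. So
$\lambda(H)\le4+\max\{4+11,\,5+10\}=19$.

Let $n\ge6$. There is no blue $K_4$ in $H$, and a red triangle has at most one
vertex in $X$. As $R(3,4)=9$, it follows that $n\le8$, and that $n\le7$ if
$m\ge1$. Thus we may assume that $m\ge1$ and $n\in\{6,7\}$.

Suppose $n=7$. We need $m\le3$, so suppose that $z_1,\dots,z_4$ are free vertices.
For $i<j$, the nine vertices of $X\cup\{z_i,z_j\}$ contain a red triangle. It must
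consist of $z_i$, $z_j$ and some $v_{ij}\in X$. Hence $z_1,\dots,z_4$ form a red
clique, and $v_{ij}$ is joined in blue to the two of them other than $z_i,z_j$. So
$v_{12},v_{13},v_{23}$ are distinct and are joined in blue to $z_4$. Any two of
these three have a common red neighbor, so they are joined in blue. This is a blue
$K_4$, a contradiction.

Finally suppose $n=6$. For $u\in X$, let $d(u)$ be the number of red neighbors of
$u$ in $X$. These neighbors form a blue clique, so $d(u)\le3$. If $d(u)\ge2$, then
splitting the $(2,3)$-graph $\Nr(u)$ at a vertex of $X$ gives
$\lambda(\Nr(u))\le2+0+4$, by (a). If also $\Nb(u)$ contains a red edge inside
$X$, then (c) gives $\lambda(H)\le2+6+10=18$, as required. So we may assume that
$\Nb(u)\cap X$ is a blue clique whenever $d(u)\ge2$. In particular, no vertex has
$d(u)=2$.

If some vertex has $d(u)=3$, then $X$ is the union of the blue triangles
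$A=\Nr(u)\cap X$ and $B=X\setminus A$. Each vertex of $A$ is joined in red to $u$
and, as there is no blue $K_4$, to a second vertex of $B$. Hence it is joined in
red to all of $B$. So the red graph on $X$ either is $K_{3,3}$ or has maximum
degree at most one. Let $z$ be a free vertex. Its red neighbors in $X$ span no red
edge, so in both cases the red graph on $X\cup\{z\}$ is bipartite. This graph has
seven vertices, so there is a blue $K_4$, a contradiction.
\end{proof}

\begin{lemma}\label{Lem:44}
Let $H$ be a light $(4,4)$-graph with $n\ge1$. Then $w(H)\le168$ or
$(n,m)=(13,0)$.
\end{lemma}

\begin{proof}
If $X$ spans a red edge, then \eqref{Eq:RedEdge} and Lemmas~\ref{Lem:Small}
and~\ref{Lem:43} give $\nu(H)\le6+9+24=39$. By \eqref{Eq:wnu}, we have
$w(H)\le156+n\le168$ unless $n=13$, and in that case $m=0$. The same argument
applies if $Y$ spans a blue edge. So assume that $X$ is a blue clique and $Y$ is a
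red clique. Then $|X|,|Y|\le4$.

If $n\le2$, splitting at a vertex of $X\cup Y$ gives $\lambda(H)\le2+13+24=39$, so
$w(H)\le156+5n\le166$. Thus we may assume by symmetry that $|X|\ge2$. Since
$n\le8$, it suffices to show that $\nu(H)\le40$. Suppose that $\nu(H)\ge41$.

Let $u,v\in X$ be distinct. The other vertices are partitioned into the
$(2,4)$-graph $\Nr(u)$, the $(4,2)$-graph $\Nb(u)\cap\Nb(v)$ and the $(2,3)$-graph
$S(u,v)=\Nb(u)\cap\Nr(v)$. The first two have $\nu\le13$, by
Lemma~\ref{Lem:Small}(iii) and symmetry. Hence
$$
\nu(S(u,v))\ge41-6-26=9 .
$$
The set $S(u,v)$ does not meet $X$. If it had no vertex in $Y$, it would have
$\nu\le8$. If it had exactly one, splitting there would give $\nu\le3+3+2=8$. So
each of the disjoint sets $S(u,v)$ and $S(v,u)$ contains two vertices of $Y$.
Therefore $|Y|=4$, and every vertex of $Y$ is joined to $u$ and $v$ in different
colors.

As $|Y|\ge2$, the symmetric argument shows that $|X|=4$. A vertex of $Y$ is now
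joined to four vertices of $X$ in pairwise different colors, which is impossible.
\end{proof}

\begin{lemma}\label{Lem:Heavy}
Let $H$ be a weighted graph with $x_v,y_v\le3$ for all $v$.
\begin{description}
\item{\rm(i)} If $H$ is a $(3,4)$-graph, then $w(H)\le113$ and $w'(H)\le72$.
\item{\rm(ii)} If $H$ is a $(4,4)$-graph with a heavy vertex, then $w(H)\le165$.
\end{description}
\end{lemma}

\begin{proof}
A $(1,b)$-graph is a blue clique. For $b=1,2,3,4$ it therefore has
$w\le4,13,24,28$ and $w'\le3,8,17,20$ respectively. The other bounds are computed
from top to bottom in Table~\ref{Table:Heavy}. The column ``light'' comes from
Lemmas~\ref{Lem:Small} and~\ref{Lem:43}, because $w\le13\nu/3$ and $w'\le3\nu$ for
light graphs. The column $(x,y)$ is the bound obtained by splitting at a vertex of
weight $(x,y)$ and using the bounds already found. For example, a vertex of weight
$(1,3)$ in a $(3,4)$-graph gives $w\le24+65+24=113$. A dash means that the weight
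cannot occur.

\begin{table}[ht]
\centering\small
$\begin{array}{|c|c|c|cccccc|c|}
\hline
 & (a,b) & \text{light} & (1,3)&(3,1)&(2,2)&(2,3)&(3,2)&(3,3)&\text{Max}\\
\hline
w & (2,2) & 26 & -&-&26&-&-&-&26\\
 & (2,3) & 39 & 48&-&39&48&-&-&48\\
 & (2,4) & 65 & 65&-&52&61&-&-&65\\
 & (3,3) & 73 & 72&72&74&72&72&72&74\\
 & (3,4) & 104 & 113&98&102&100&96&96&113\\
 & (4,4) & & 165&165&156&141&141&128& \\
\hline
w' & (2,2) & 18 & -&-&16&-&-&-&18\\
 & (2,3) & 27 & 34&-&24&34&-&-&34\\
 & (3,3) & 51 & 51&51&50&51&51&51&51\\
 & (3,4) & 72 & *&68&70&71&68&68& \\
\hline
\end{array}$
\caption{Upper bounds for $w$ and $w'$ on $(a,b)$-graphs.}
\label{Table:Heavy}
\end{table}

It remains to treat the entry $*$. Let $H$ be a $(3,4)$-graph in which every heavy
vertex has weight $(1,3)$, and let $v$ be such a vertex. Then $\Nb(v)$ is a light
$(3,1)$-graph, so $w'(\Nb(v))\le11$. Consider the $(2,4)$-graph $A=\Nr(v)$. If all
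its vertices are free, then $w'(A)\le39$. If it is light and has a vertex that is
not free, then $w'(A)\le3\cdot15-1=44$ by \eqref{Eq:wnu}. If it meets $X$, then
splitting gives $w'(A)\le8+0+34$. Otherwise it has a vertex of weight $(1,3)$ and
no vertex in $X$, and splitting gives $w'(A)\le17+20+6$. Hence
$w'(H)\le17+44+11=72$.
\end{proof}

\section{Three and Four Colors}\label{Sec:Few}

This section gives three colorings that compete with those of
Conjecture~\ref{Conj:FGP}. For $\ell=4$, the first is the $169$-vertex example of
\cite{MS}. Two vertices are \emph{twins} if every other vertex is joined to both
of them in the same color.

\begin{lemma}\label{Lem:Examples}
Let $\ell\ge2$ and $F=f(\ell,\ell)$.
\begin{description}
\item{\rm(i)} $h(\ell,\ell,\ell)\ge f(2,\ell)\,f(\lfloor\ell/2\rfloor,\ell)$. In
particular, $h(4,4,4)\ge169$.
\item{\rm(ii)} $h(\ell,\ell,\ell)\ge F+\ell\,f(\ell-1,\ell)$.
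\item{\rm(iii)} If some two-coloring of type $(\ell,\ell)$ on $F$ vertices has a
pair of twins, then $h(\ell,\ell,\ell,\ell)\ge F^2+1$.
\end{description}
\end{lemma}

\begin{proof}
For (i), apply \eqref{Eq:Product} to the types $(2,\ell,1)$ and
$(\lfloor\ell/2\rfloor,1,\ell)$.

For (ii), take a coloring of type $(1,\ell,\ell)$ on $F$ vertices and a Gallai
coloring of type $(\ell-1,\ell,\ell)$ on $\ell f(\ell-1,\ell)$ vertices, which
exists by \eqref{Eq:Product}. Join them completely in the first color.

For (iii), we may assume that the twins are joined in red. Merging them gives an
$(\ell,\ell)$-graph with $F-2$ free vertices and one vertex of weight $(2,1)$.
Substituting Gallai colorings for these vertices shows that, for every list
$\sigma$,
$$
h(\ell,\ell,\sigma)\ge(F-2)\,h(1,1,\sigma)+h(2,1,\sigma).
$$
With $\sigma=(2)$ this gives $h(\ell,\ell,2)\ge2(F-2)+5=2F+1$. With
$\sigma=(\ell,\ell)$ it then gives
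$h(\ell,\ell,\ell,\ell)\ge(F-2)F+2F+1=F^2+1$.
\end{proof}

These colorings indicate what it would take to sharpen Theorem~\ref{Thm:General}.
By (ii), the case $k=3$ of Conjecture~\ref{Conj:FGP} implies
$$
R(p,p)-R(p-1,p)\ge\frac{R(p,p)-1}{p-1},
$$
and the right side is exponential in $p$. Burr, Erd\H{o}s, Faudree and Schelp
\cite{BEFS} proved that this difference is at least $2p-3$, and we know of no
superpolynomial lower bound. For $R(p+1,p)-R(p,p)$, finding such a bound is a
problem of Erd\H{o}s; see \cite{CGbook}. By (i) and Kim's bound
$R(3,p)=\Omega(p^2/\log p)$ \cite{Kim}, even the estimate
$gr_3(K_3:K_p)=O(pR(p,p))$ would imply
$R(p,p)/R(\lceil p/2\rceil,p)=\Omega(p/\log p)$. By (iii), the case $k=4$ of the
conjecture implies that no extremal coloring for $R(p,p)$ has twins.

\section{Proof of Theorem~\ref{Thm:Mixed} (and Theorem~\ref{Thm:Main})}
\label{Sec:Mixed}

\begin{proof}
We must show that $h(\av)=g(\av)$ for every list $\av$ with entries in
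$\{1,2,3,4\}$.

For the lower bound we use the constructions of \cite{MS}. By
\eqref{Eq:Product}, we may split the colors into groups and multiply the values of
$h$ on the groups. A pair of equal entries $4$, $3$ or $2$ contributes a factor
$R$, $17$ or $5$. After such pairs are set aside, the group that remains can be
taken as follows:
\begin{gather*}
(c_2):h(2)=2,\qquad (c_3):h(3)=3,\qquad (c_4):h(4)=4,\\
(c_5):h(3,2)=8,\qquad (c_6):h(4,2)=13,\qquad (c_8):h(4,3)=24,\\
(c_7):h(3,2,2)\ge8\cdot2,\qquad (c_9):h(4,2,2)\ge13\cdot2,\\
(c_{10}):h(4,3,2)\ge24\cdot2,\qquad (c_{11}):h(4,3,3)\ge24\cdot3 .
\end{gather*}
In $(c_1)$ nothing remains. In $(c_4)$ with $r\ge3$ we may instead use
$h(4,4,4)\ge169$ from Lemma~\ref{Lem:Examples}. Hence $h(\av)\ge g(\av)$.

For the upper bound, we prove by induction on $|G|$, for all $\av$ at once, that a
Gallai coloring $G$ of type $\av$ has $|G|\le g(\av)$. This is clear if $|G|=1$.
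Otherwise, append entries $1$ to $\av$ if necessary so that $k\ge2$, and take a
Gallai partition of $G$ with as few parts as possible. Let $H$ be its reduced
graph, weighted as in Fact~\ref{Fact:Reduced}, and write $\av=(a,b,\sigma)$.

\begin{claim}\label{Claim:Both}
We may assume that $x_v<a$ and $y_v<b$ for every vertex $v$ of $H$.
\end{claim}

\begin{proof}
This holds if every vertex of $H$ is incident with edges of both colors. If some
vertex is not, then its part and the rest of $G$ form a Gallai partition, so by
minimality there are only two parts. Say they are joined in red and have red
clique numbers $x$ and $x'$. Then $x+x'\le a$. By induction and \eqref{T1},
applied to the list $(b,\sigma)$,
$$
|G|\le g(x,b,\sigma)+g(x',b,\sigma)\le g(x+x',b,\sigma)\le g(a,b,\sigma).
\qedhere
$$
\end{proof}

By induction, the part $v$ has at most $\rho(x_v,y_v)g(\sigma)$ vertices. So it
suffices to prove that
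$$
\rho(H)\le\rho(a,b).
$$
By symmetry and Claim~\ref{Claim:Both}, we may assume $2\le b\le a\le4$. If all
vertices are free, then $\rho(H)\le f(a,b)\le\rho(a,b)$ by Table~\ref{Table:g}.
This settles $(a,b)=(2,2)$. From now on, some vertex of $H$ is not free.

\begin{case}
$(a,b)=(3,2)$.
\end{case}

All weights are $(1,1)$ or $(2,1)$. Splitting at a vertex of $X$ gives
$\rho(H)\le\alpha+2+(\alpha+1)$, which is at most $\rho(3,2)$ by \eqref{T2}.

\begin{case}
$(a,b)=(4,2)$.
\end{case}

Here $y_v=1$ for all $v$. If some vertex has weight $(3,1)$, splitting there gives
$$
\rho(H)\le\beta+2+\max\{\beta+1,\,2\alpha\}.
$$
Otherwise let $v\in X$. The $(2,2)$-graph $\Nr(v)$ has $\rho\le5$ if all its
vertices are free, and $\rho\le\alpha+0+\alpha$ if not. Hence
$$
\rho(H)\le\alpha+\max\{5,2\alpha\}+2\alpha\le\max\{13,5\alpha\}.
$$
Both bounds are at most $\rho(4,2)$ by \eqref{T3}.

\begin{case}
$(a,b)=(3,3)$.
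\end{case}

All weights have $x_v,y_v\le2$. If some vertex has weight $(2,2)$, then splitting
there and using \eqref{T6} gives $\rho(H)\le\rho(2,2)+2(\alpha+1)\le15$. Otherwise
$H$ is light, and $3n+m\le16$ by Lemma~\ref{Lem:Small}(ii). So $n\le5$ and
$$
\rho(H)=\alpha n+m\le16+(\alpha-3)n\le\max\{16,\,5\alpha+1\}.
$$
Both bounds are at most $\rho(3,3)$ by \eqref{T4}.

\begin{case}
$(a,b)=(4,3)$.
\end{case}

By Lemma~\ref{Lem:Heavy}(i) and symmetry, $w(H)\le113$ and $w'(H)\le72$. If
$\sigma$ is in case $(c_4)$ or $(c_{11})$, then \eqref{T6} and \eqref{T7} give
$\rho(H)\le113/4\le\rho(4,3)$. Otherwise \eqref{T8} gives
$\rho(H)\le24\le\rho(4,3)$.

\begin{case}
$(a,b)=(4,4)$.
\end{case}

By Lemmas~\ref{Lem:44} and~\ref{Lem:Heavy}(ii), either $w(H)\le168$, or $H$
consists of $13$ vertices of $X\cup Y$. In the first case \eqref{T6} gives
$\rho(H)\le42\le R$. In the second case $\rho(H)=13\alpha$. Both values are at
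most $\rho(4,4)$ by \eqref{T5}. This completes the proof of
Theorem~\ref{Thm:Mixed}.
\end{proof}

\section{Proof of Theorem~\ref{Thm:General}}\label{Sec:General}

The lower bounds follow from \eqref{Eq:Product}. For the upper bounds, fix
$\ell=p-1$, so that $F=f(\ell,\ell)$, and put
$$
T=625,\qquad D=2T=1250 .
$$
All $(a,b)$-graphs in this section have $a,b\le\ell$. Erd\H{o}s \cite{E47} proved
that $R(p,p)>2^{p/2}$, so $F\ge\frac12e^{0.34\ell}$. Erd\H{o}s and Szekeres
\cite{ES} proved that $f(i,j)<\binom{i+j}{j}$. Since
$\binom{i+j}{j}=\prod_{t=1}^{j}(1+i/t)$ and
$\binom{i+j}{j}=\sum_t\binom it\binom jt\le\sum_t(ij)^t/(t!)^2$, we have
\begin{equation}\label{Eq:ES}
f(i,j)\le(i+1)^j\qquad\text{and}\qquad f(i,j)\le e^{2\sqrt{ij}} .
\end{equation}

Call a vertex $v$ of an $(a,b)$-graph \emph{small} if $x_v\le a/T$ and
$y_v\le b/T$. The next lemma shows that, for functions that grow at least like
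$x^Dy^D$, only the small vertices need attention. Its proof groups vertices of
similar weight, an idea used in \cite{FGP}.

\begin{lemma}\label{Lem:Scale}
Let $\phi$ and $\Phi$ be positive functions on $\{1,\dots,\ell\}^2$ such that
$\phi\le\Phi$ and $\Phi(x,y)/(xy)^D$ is nondecreasing in each variable. Suppose
that for all $a,b$, the set $A$ of small vertices of every $(a,b)$-graph satisfies
$\phi(A)\le\frac12\Phi(a,b)$. Then every $(a,b)$-graph $H$ satisfies
$\phi(H)\le\Phi(a,b)$.
\end{lemma}

\begin{proof}
Set $\Phi(a,b)=0$ when $ab=0$, and use induction on $a+b$. Suppose first that some
vertex $v$ has both $\xi=x_v/a>1/T$ and $\eta=y_v/b>1/T$, say with $\xi\le\eta$.
Splitting at $v$ and using induction gives
$$
\frac{\phi(H)}{\Phi(a,b)}\le(\xi\eta)^D+(1-\xi)^D+(1-\eta)^D\le\xi^D+2(1-\xi)^D .
$$
The right side is convex in $\xi$. It equals $1$ at $\xi=1$, and it is at most
$T^{-D}+2e^{-2}<1$ at $\xi=1/T$. So it is at most $1$.

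Now suppose that there is no such vertex. Assign to each vertex $v$ the pair
$(i,j)=(\lfloor a/x_v\rfloor,\lfloor b/y_v\rfloor)$. If $v$ is not small, then
$j<T\le i$ or $i<T\le j$. Among the vertices with a given pair $(i,j)$, every red
clique has at most $i$ vertices and every blue clique has at most $j$. So there
are at most $f(i,j)$ of them. If $j<T\le i$, this number is at most
$(i+1)^{T-1}\le e\,i^{T-1}$ by \eqref{Eq:ES}, and each of these vertices has
$\phi(x_v,y_v)\le i^{-D}\Phi(a,b)$. The case $i<T\le j$ is symmetric. Hence the
vertices that are not small contribute at most
$$
2eT\sum_{i\ge T}i^{-T-1}\,\Phi(a,b)<\tfrac12\Phi(a,b)
$$
to $\phi(H)$. The small vertices contribute at most $\frac12\Phi(a,b)$ by
assumption.
\end{proof}

Define
$$
\psi(x)=\begin{cases}1&\text{if }x<T,\\ e^{3\sqrt{\ell x}}&\text{if }x\ge T,\end{cases}
\qquad u(x)=x^D\psi(x),\qquad Q=CF\ell^{-2D}.
$$
Here $C$ is an absolute constant, chosen so large that for all $\ell$,
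\begin{equation}\label{Eq:C}
C\ge4\cdot100^DT^{2D}\qquad\text{and}\qquad Q\ge8\,T^{2D}\ell^{2D}e^{0.32\ell}.
\end{equation}
This is possible because $F\ge\frac12e^{0.34\ell}$ and $\ell^{4D}e^{-0.02\ell}$ is
bounded.

\begin{lemma}\label{Lem:Three}
Every $(a,b)$-graph satisfies
\begin{description}
\item{\rm(i)} $\sum_v u(x_v)u(y_v)\le u(a)u(b)$,
\item{\rm(ii)} $\sum_v u(x_v)\,y_v^D\le u(a)\,b^D$,
\item{\rm(iii)} $\sum_v\min\{Q(x_vy_v)^D,\ u(x_v)u(y_v)\}\le Q(ab)^D$.
\end{description}
\end{lemma}

\begin{proof}
In each part, let $\phi(x_v,y_v)$ be the summand and let $\Phi(a,b)$ be the right
side. By Lemma~\ref{Lem:Scale}, it suffices to show that the set $A$ of small
vertices has $\phi(A)\le\frac12\Phi(a,b)$. We may assume $A\neq\emptyset$, so that
$a\ge T$.

For (i) and (ii), every $v\in A$ satisfies
$$
\psi(x_v)\le e^{3\sqrt{\ell a/T}}\le e^{\sqrt{\ell a}}=e^{-2\sqrt{\ell a}}\,\psi(a).
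$$
Hence $\phi(x_v,y_v)\le T^{-D}e^{-2\sqrt{\ell a}}\Phi(a,b)$. By \eqref{Eq:ES},
$|A|\le f(a,b)\le e^{2\sqrt{\ell a}}$. So $\phi(A)\le T^{-D}\Phi(a,b)$.

For (iii), let $A_1$ be the set of $v\in A$ with $x_v,y_v<T$, and let
$A_2=A\setminus A_1$. Then $\phi(A_1)\le T^{2D}f(a,b)$. If $ab\le\ell^2/100$, then
$f(a,b)\le e^{0.2\ell}$, so $\phi(A_1)\le Q/8$ by \eqref{Eq:C}. If
$ab>\ell^2/100$, then \eqref{Eq:C} gives
$$
Q(ab)^D\ge CF\cdot100^{-D}\ge4T^{2D}F\ge4\phi(A_1).
$$
In both cases $\phi(A_1)\le\frac14\Phi(a,b)$.

A red clique has at most $\ell/T$ vertices with $x_v\ge T$. So by \eqref{Eq:ES}
there are at most $e^{2\ell/25}$ such vertices, and the same holds for $y_v\ge T$.
Thus $|A_2|\le2e^{2\ell/25}$. Each $v\in A_2$ has $x_v,y_v\le\ell/T$, and hence
$u(x_v)u(y_v)\le\ell^{2D}e^{6\ell/25}$. By \eqref{Eq:C},
$$
\phi(A_2)\le2\ell^{2D}e^{0.32\ell}\le Q/4\le\tfrac14\Phi(a,b).\qedhere
$$
\end{proof}

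\begin{proof}[Proof of Theorem~\ref{Thm:General}]
For a set $S\subseteq\{1,\dots,k\}$ of colors and a type
$\av\in\{1,\dots,\ell\}^k$, define
$$
U_S(\av)=Q^{\lfloor|S|/2\rfloor}\prod_{i\in S}a_i^D\prod_{i\notin S}u(a_i).
$$
We prove by induction on $|G|$, for all $S$ and $\av$ at once, that a Gallai
coloring $G$ of type $\av$ has $|G|\le U_S(\av)$. This holds for $|G|=1$ because
$Q\ge1$. Otherwise take a Gallai partition of $G$. After relabeling, only colors
$1$ and $2$ occur between parts. Write $\av=(a,b,\sigma)$, and weight the reduced
graph as in Fact~\ref{Fact:Reduced}.

Suppose that $S$ contains at most one of the colors $1$ and $2$. By induction, the
part $v$ has at most $U_S(x_v,y_v,\sigma)$ vertices. These numbers sum to at most
$U_S(a,b,\sigma)$, by Lemma~\ref{Lem:Three}(i) if $S$ contains neither color, and
by Lemma~\ref{Lem:Three}(ii) and symmetry if it contains exactly one.

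Suppose that $S$ contains both colors, and let $S'=S\setminus\{1,2\}$. Apply the
induction hypothesis to each part with both $S$ and $S'$. Since
$\lfloor|S'|/2\rfloor=\lfloor|S|/2\rfloor-1$, the part $v$ has at most
$$
U_{S'}(1,1,\sigma)\cdot\min\{Q(x_vy_v)^D,\ u(x_v)u(y_v)\}
$$
vertices. By Lemma~\ref{Lem:Three}(iii),
$$
|G|\le U_{S'}(1,1,\sigma)\,Q(ab)^D=U_S(a,b,\sigma).
$$
This completes the induction.

Finally take $S=\{1,\dots,k\}$ and $\av=(\ell,\dots,\ell)$. Then
$$
gr_k(K_3:K_p)-1\le Q^{\lfloor k/2\rfloor}\ell^{kD}
=(CF)^{\lfloor k/2\rfloor}\,\ell^{D(k-2\lfloor k/2\rfloor)},
$$
which is the stated upper bound for both parities of $k$.
\end{proof}

\end{document}
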